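\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cauchygreenthm}{Cauchy-Green Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}

\begin{document}

\title[Inner Factors of Extremal Functions]{Extremal Problems in Bergman
Spaces and the Finiteness of Inner Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inner factors of extremal functions in the Bergman space $A^p$
of the unit disc. We show that a zero-free function of least norm with $n$
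interpolation conditions at $\nu$ distinct points has a singular measure
consisting of at most $n+\nu-2$ atoms. This proves a conjecture of Aharonov,
B\'en\'eteau, Khavinson and Shapiro. For linear extremal problems with
$1\le p<\infty$ and a kernel analytic on the closed disc, we show that the
inner factor is a finite Blaschke product, which settles a question left open
by Khavinson and Stessin. If $p\ge2$ and the kernel is a polynomial of degree
$m$, the extremal function has at most $m$ zeros.
\end{abstract}

\maketitle

Let $\sigma$ be area measure on the unit disc $\D$, divided by $\pi$. For
$0<p<\infty$, the Bergman space $A^p$ consists of the analytic functions $f$
in $\D$ with
\[
\|f\|_{A^p}^p=\int_\D|f|^p\,d\sigma<\infty .
\]
We consider two problems in this space. One is to maximize a linear
functional $f\mapsto\int_\D f\conj{k}\,d\sigma$ on the unit ball. The other
is to find a zero-free function of least norm that satisfies finitely many
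interpolation conditions.

In Hardy spaces, the solutions of such problems with rational data depend on
finitely many parameters, because duality gives an equation on the circle to
which the argument principle applies. In Bergman spaces the outer factor of
the solution can still be identified. But the boundary modulus says nothing
about the inner factor, and the difficulty has been to rule out infinitely
many zeros or a complicated singular measure. We prove the following.
\begin{itemize}
\item For $0<p<\infty$, the singular measure of a zero-free extremal function
with $n$ conditions at $\nu$ points consists of at most $n+\nu-2$ atoms
(Theorem \ref{atoms}).
\item For $1\le p<\infty$ and $k$ analytic on $\conj\D$, the inner factor of
the extremal function is a finite Blaschke product (Theorem \ref{finiteB}).
\item For $2\le p<\infty$ and $k$ a polynomial of degree $m$, the extremal
function has at most $m$ zeros (Theorem \ref{polycount}).
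\end{itemize}
The last bound is sharp, and so is the first when $\nu=1$. We do not know
whether the last bound holds for $p<2$, and we do not claim that the first is
sharp when $\nu>1$.

Our starting point is the idea behind Ferguson's norm-equality \cite{Fe1}. He
multiplies $|F|^p$ by an analytic function, passes between the circle and the
disc by the Cauchy-Green theorem, and evaluates the area integral by the
extremal condition. Polynomial multipliers determine the outer factor in this
way. To reach the inner factor we use multipliers with poles at the points
where $F$ vanishes, chosen so that the area integral has a definite sign.

\section{Extremal Problems and the Cauchy Transform}\label{prelim}

We write $\T$ for the unit circle, $D(a,r)$ for an open disc, and $\partial$,
$\dbar$ for the derivatives with respect to $z$, $\conj z$. The letter $C$
stands for a constant that may change from line to line. Standard facts about
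bounded analytic functions can be found in \cite{Ga}. In particular, a
singular inner function with measure $\mu$ has nontangential limit $0$ at
$\mu$-almost every point.

\begin{cauchygreenthm}
Let $\Omega$ be a bounded open set with piecewise smooth boundary. If
$u\in C(\conj\Omega)\cap C^1(\Omega)$ and $\dbar u$ is bounded, then
\[
\int_\Omega\dbar u\,d\sigma=\frac1{2\pi i}\int_{\partial\Omega}u\,dz .
\]
\end{cauchygreenthm}

Throughout the paper, $F$ is a solution of one of the following problems.

\smallskip
\noindent\textbf{Problem (L).} Let $1\le p<\infty$, let $k\not\equiv0$ be
analytic in a neighborhood of $\conj\D$, and put
$\phi(f)=\int_\D f\conj k\,d\sigma$. Find $F$ with $\|F\|_{A^p}=1$ and
$\phi(F)=\|\phi\|$. We always scale $k$ so that $\|\phi\|=1$.

\smallskip
\noindent\textbf{Problem (N).} Let $0<p<\infty$. Fix distinct nodes
$\beta_1,\dots,\beta_\nu\in\D$ and positive integers $n_1,\dots,n_\nu$ with
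sum $n$. Among the zero-free functions in $A^p$ whose first $n_j$ Taylor
coefficients at each $\beta_j$ are prescribed, find $F$ of least norm.

\smallskip
For rational kernels and $1<p<\infty$, Khavinson and Stessin \cite{KS} showed
that the solution of (L) is a Blaschke product times a power of a rational
function. They left open whether the Blaschke product is finite. The survey
\cite{BK2} discusses this question for polynomial kernels and gives partial
results. Hardy space regularity for general kernels is studied in
\cite{Ry,Fe1,Fe3}, and explicit solutions in \cite{Fe2}.

Problem (N) was studied by Aharonov, B\'en\'eteau, Khavinson and Shapiro
\cite{ABKS}; see also \cite{BK1}. They proved boundedness results and
conjectured the exact form of the solution. For $n$ simple nodes the
conjectured form is
\begin{equation}\label{conjecture}
F(z)=c\,\frac{\prod_{j=1}^{2n-2}(1-\conj{\alpha_j}z)^{2/p}}
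{\prod_{j=1}^{n}(1-\conj{\beta_j}z)^{4/p}}
\exp\bigg(-\sum_{j=1}^{N}\lambda_j\frac{\zeta_j+z}{\zeta_j-z}\bigg),
\qquad N\le 2n-2,
\end{equation}
with $|\alpha_j|\le1$, $\zeta_j\in\T$ and $\lambda_j>0$. For a single node at
the origin, Sheil-Small \cite{Sh1} related the area moments of $|F|^2$ to its
moments on the circle, and showed that the outer factor is a polynomial when
$p=2$. He returned to the problem in two papers of 2012 (see \cite{Sh2} and
the references in \cite{Fe2}). We have not been able to consult those two
papers, and we claim no priority for the case $\nu=1$ of Theorem \ref{atoms}.

We now put the two extremal conditions into a common form. Write
$\omega=|F|^p$. There is a functional
\[
L(h)=\frac1{2\pi i}\int_{|z|=r_0}hR\,dz,\qquad 0<r_0<1,
\]
such that
\begin{equation}\label{extremal}
\int_\D h\,\omega\,d\sigma=L(h)\qquad
\begin{cases}\text{whenever }Fh\in H^\infty,&\text{in (L)},\\
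\text{whenever }h\in H^\infty,&\text{in (N)}.\end{cases}
\end{equation}
In (L), we have $\|F+tg\|_{A^p}\ge1+\Rp (t\phi(g))$ for $g\in H^\infty$ and
complex $t$. Differentiation at $t=0$ gives
$\phi(g)=\int_\D (g/F)\,\omega\,d\sigma$. If $k=\sum k_jz^j$, we may therefore
take $R=F\sum\conj{k_j}z^{-j-1}/(j+1)$, where $r_0$ is near $1$ and $F\neq0$
on $|z|=r_0$.

In (N), suppose that $h\in H^\infty$ vanishes to order $n_j$ at each
$\beta_j$. Then $Fe^{th}$ is a competitor for every complex $t$, so
$\int_\D h\,\omega\,d\sigma=0$. Hence \eqref{extremal} holds with
$r_0>\max|\beta_j|$ and a rational function $R$ that vanishes at infinity and
has poles only at the $\beta_j$, of orders at most $n_j$. In both problems
$L(1)>0$.

For $r_0<|z|<1$ define
\[
U(z)=\int_\D\frac{\omega(\xi)}{z-\xi}\,d\sigma(\xi)
-L\Big(\frac1{z-\cdot}\Big).
\]
Since $\omega$ is locally Lipschitz, $U$ is of class $C^1$ and
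$\dbar U=\omega$. In (N) the subtracted term equals $R(z)$. So in that problem
$U$ is defined and smooth on $\D$ minus the poles of $R$, and $U+R$ is smooth
on $\D$.

We shall need three lemmas, which are proved in Section \ref{lemmas}. The
first is essentially known (see \cite{ABKS,KS,Fe3}).

\begin{lemma}\label{bounded}
In both problems, $F\in H^\infty$.
\end{lemma}

Thus $F=I\,E^{2/p}$, where $I$ is inner and $E$ is a bounded outer function.
Let $Z$ be the set of points of $\T$ at which $F$ has nontangential limit $0$.
The singular measure $\mu$ of $I$ is carried by $Z$. Since $\omega$ is
bounded,
\begin{equation}\label{smallmass}
\int_{\D\cap D(\zeta,\epsilon)}\omega\,d\sigma=o(\epsilon^2)
\quad\text{as }\epsilon\to0,\qquad\zeta\in Z.
\end{equation}
Fix a number $r_1$ with $r_0<r_1<1$.

\begin{lemma}\label{Ubounds}
The following hold for $r_1\le|z|<1$.
\begin{enumerate}
\item[(a)] $|U(z)|\le C(1-|z|)$.
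\item[(b)] If $\zeta\in Z$, then $U(z)=o(|z-\zeta|)$ as $z\to\zeta$.
\item[(c)] In problem {\rm(L)}, $|U(z)|\le C(1-|z|)\,|E(z)^2I(z)|$.
\end{enumerate}
\end{lemma}

In particular, $U$ extends continuously to $\T$ and vanishes there. The
multipliers mentioned above belong to the following class.

\begin{definition}
A nonconstant meromorphic function $T$ on a domain $\Omega\subset\D$ is a
\emph{slit function} if all its critical values, and all its cluster values at
$\partial\Omega$, lie in $[0,\infty]$.
\end{definition}

\begin{lemma}\label{positivity}
Let $T$ be a slit function on $\Omega$. Let $W\ge0$ be bounded, continuous and
not identically zero on $\Omega$, with $\log W$ subharmonic. On the open set
where $T\notin[0,\infty]$, put
\[
v=W\,|T|^3/|T'|^2,\qquad \tau=(1-\cos\arg T)\,\Delta v .
\]
Then $\tau$ is a positive measure, $\tau\ne0$, and for every $M>0$,
\[
\frac1\pi\,\tau\big(\{|T|<M\}\big)\le
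\Rp\int_{\{|T|<M\}}TW\,d\sigma+CM\int_{\{|T|>M\}}W\,d\sigma ,
\]
where $C$ is absolute. In particular, if the last term tends to $0$ as
$M\to\infty$, then
\[
\liminf_{M\to\infty}\ \Rp\int_{\{|T|<M\}}TW\,d\sigma>0 .
\]
\end{lemma}

\section{The Norm-Equality and the Outer Factor}

Put
\[
\ell=\frac p2\,\frac{F'}F=\frac{E'}E+\frac p2\,\frac{I'}I,
\]
so that $\partial\omega=\ell\omega$. The next theorem is a form of the
norm-equality \cite[Theorems 2.1 and 3.1]{Fe1} that covers both problems.

\begin{theorem}\label{normeq}
The function $\rho=z^2(\partial U-\ell U)$ is analytic for $r_1<|z|<1$. For
every integer $m$ and $r_1<r<1$,
\begin{equation}\label{fourier}
\int_0^{2\pi}|F(e^{i\theta})|^pe^{im\theta}\,d\theta
=\int_0^{2\pi}\rho(re^{i\theta})\,(re^{i\theta})^m\,d\theta .
\end{equation}
Consequently $\rho$ continues analytically across $\T$, and $\rho=|E|^2$
almost everywhere on $\T$.
\end{theorem}

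\begin{proof}
Away from the zeros of $F$ we have
$\dbar(\partial U-\ell U)=\partial\omega-\ell\omega=0$. By Lemma
\ref{Ubounds}(c), $\ell U$ is bounded near each zero. So $\rho$ is analytic.

We next show that
\begin{equation}\label{error}
\int_0^{2\pi}|(\ell U)(re^{i\theta})|\,d\theta\to0\qquad\text{as }r\to1 .
\end{equation}
If $g$ is analytic and $\Rp g$ is the Poisson integral of a function in
$L^1(\T)$, then $(1-r)\int_0^{2\pi}|g'(re^{i\theta})|\,d\theta\to0$. Indeed,
this quantity is at most a constant times the $L^1$ norm of that function, and
it tends to $0$ for trigonometric polynomials. In (L) we have
$|\ell U|\le C(1-r)(|E'|+|I'|)$ by Lemma \ref{Ubounds}(c), so \eqref{error}
follows.

In (N), the choice $g=\log E$ and Lemma \ref{Ubounds}(a) take care of the term
$UE'/E$. For the other term,
\[
\int_0^{2\pi}\Big|\frac{UI'}{I}(re^{i\theta})\Big|\,d\theta\le
2\int_\T\int_0^{2\pi}\frac{|U(re^{i\theta})|}{|\zeta-re^{i\theta}|^2}
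\,d\theta\,d\mu(\zeta).
\]
By (a) the inner integral is bounded, and the part of it where
$|\zeta-re^{i\theta}|>K(1-r)$ is $O(1/K)$. By (b) the remaining part tends to
$0$ for fixed $K$ and $\zeta\in Z$. Dominated convergence gives \eqref{error}.

Now $dU=(z^{-2}\rho+\ell U)\,dz+\omega\,d\conj z$. The integral of
$d(z^{m+1}U)$ over $|z|=r$ vanishes, which says that, with $z=re^{i\theta}$,
\[
\int_0^{2\pi}z^m\rho\,d\theta=r^2\int_0^{2\pi}z^m\omega\,d\theta
-\int_0^{2\pi}z^{m+1}(m+1+z\ell)\,U\,d\theta .
\]
The left side does not depend on $r$. Letting $r\to1$ gives \eqref{fourier}.

Thus the Laurent coefficients $b_m$ of $\rho$ are the Fourier coefficients of
$|F|^p$. They decay exponentially as $m\to-\infty$. Since $|F|^p$ is real,
$b_{m}=\conj{b_{-m}}$, and so the Laurent series converges in a neighborhood
of $\T$.
\end{proof}

We deduce the form of the outer factor; compare \cite{KS,ABKS,Sh1}.

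\begin{corollary}\label{outer}
The function $E$ is analytic in a neighborhood of $\conj\D$. In problem
{\rm(N)},
\[
E(z)=Q(z)\prod_{j=1}^\nu(1-\conj{\beta_j}z)^{-n_j-1},
\]
where $Q$ is a polynomial of degree at most $n+\nu-2$ without zeros in $\D$.
\end{corollary}

\begin{proof}
The zeros of $\rho$ on $\T$ are finite in number and of even order. Hence
$\rho=|P|^2e^u$ on $\T$, where $P$ is a polynomial with all its zeros on $\T$
and $u$ is real analytic. This proves the first assertion.

In (N), the function $\rho/z^2$ is meromorphic in $\D$, with poles only at the
$\beta_j$, of orders at most $n_j+1$. So
\[
z^{-n-\nu}\rho(z)\prod_{j=1}^\nu
\big[(z-\beta_j)(1-\conj{\beta_j}z)\big]^{n_j+1}
\]
is nonnegative on $\T$, and is analytic on $\conj\D$ except for a pole of
order at most $n+\nu-2$ at $0$. It is therefore a trigonometric polynomial of
at most that degree. The Fej\'er-Riesz theorem writes it as $|Q|^2$.
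\end{proof}

The norm-equality also keeps the inner factor in (L) from being small.

\begin{corollary}\label{nondeg}
In problem {\rm(L)} there is a constant $c>0$ such that
\[
\sup\big\{|I(z)|: z\in D\big(a,\tfrac12(1-|a|)\big)\big\}\ge c
\]
for all $a\in\D$ sufficiently near $\T$. In particular, $I$ is a Blaschke
product.
\end{corollary}

\begin{proof}
Let $\eta$ be the supremum, and put $\delta=1-|a|$ and $V=U/E^2$. Then
\[
\frac{\rho}{z^2E^2}=\partial V+\Big(\frac{E'}E-\frac p2\,\frac{I'}I\Big)V .
\]
On $D(a,\delta/4)$ we have $|V|\le C\delta|I|$ by Lemma \ref{Ubounds}(c),
$|E'/E|\le C/\delta$ by Corollary \ref{outer}, and $|I'|\le C\eta/\delta$ by
Cauchy's estimate. So the last term is $O(\eta)$ there. By the Cauchy-Green
theorem, the average of $\partial V$ over this disc is also $O(\eta)$. The
mean value property gives $|\rho(a)/E(a)^2|\le C\eta$.

On the other hand, $\rho/E^2$ is meromorphic near $\T$ and has modulus $1$
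almost everywhere on $\T$. Its modulus therefore tends to $1$ uniformly at
$\T$, and the lower bound follows. Hence $I$ has nontangential limit $0$
nowhere, so $\mu=0$.
\end{proof}

\section{Finiteness of the Inner Factor}

Call a rational slit function $T$ on $\D$ a \emph{test function} if its poles
in $\conj\D$ are of the following kind: in (L), simple poles at zeros of $F$
in $\D$; in (N), double poles at points of $Z$.

\begin{lemma}\label{test}
Every test function satisfies $\Rp L(T)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{positivity}, it is enough to show that as $M\to\infty$,
\[
M\int_{\{|T|>M\}}\omega\,d\sigma\to0\qquad\text{and}\qquad
\int_{\{|T|<M\}}T\omega\,d\sigma\to L(T).
\]
In (L) we have $FT\in H^\infty$ and $T\omega$ is bounded, so both statements
follow at once, the second from \eqref{extremal}.

In (N), the first statement follows from \eqref{smallmass}. For the second,
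apply the Cauchy-Green theorem to $TU$ on $\D\cap\{|T|<M\}$, with small discs
about the nodes removed. As these discs shrink, their boundaries contribute
the sum of the residues of $TR$ at the nodes, which is $L(T)$. The arcs of
$\T$ contribute nothing. The arcs where $|T|=M$ have length $O(M^{-1/2})$, and
$TU=o(M^{1/2})$ on them by Lemma \ref{Ubounds}(b). So their contribution tends
to $0$.
\end{proof}

Given $\zeta_0\in\T$, we use the coordinate
$w=i(\zeta_0+z)/(\zeta_0-z)$. It maps $\D$ onto the upper half-plane and sends
$\zeta_0$ to $\infty$.

\begin{lemma}\label{negative}
There is a real polynomial $P$ of some degree $d\ge1$, with $d$ distinct real
zeros, such that $\Rp L\big(P(w)^2\big)<0$.
\end{lemma}

\begin{proof}
Let $K$ be the image of $\{|z|\le r_0\}$ in the $w$-plane. By Runge's theorem,
some polynomial is close to $i$ on $K$ and to $-i$ on the reflection of $K$ in
the real axis. Taking real parts of its coefficients, we get a real polynomial
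$P_0$ close to $i$ on $K$. Its degree $d$ is positive. Since $L(1)>0$, we can
arrange that $\Rp L(P_0^2+\epsilon)<0$ for some $\epsilon>0$.

On the real line write $P_0^2+\epsilon=|H|^2$, where the polynomial $H$ has
all its zeros in the open lower half-plane and its leading coefficient has
argument $\pi/4$. Let $H=P_1+iP_2$ with $P_1,P_2$ real. The argument of $H$ is
strictly monotone on the line and changes by $\pi d$. So $P_1$ and $P_2$ each
have $d$ distinct real zeros, as in the Hermite-Biehler theorem. Since
$P_0^2+\epsilon=P_1^2+P_2^2$, one of them serves as $P$.
\end{proof}

The plan is now to approximate $P^2$ by test functions.

\begin{theorem}\label{finiteZ}
In problem {\rm(N)}, the set $Z$ is finite.
\end{theorem}

\begin{proof}
Otherwise let $\zeta_0$ be an accumulation point of $Z$, and take $P$ from
Lemma \ref{negative}. The $w$-coordinates of the points of $Z$ are unbounded,
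say from above. Choose $d$ of them, $0<x_1<\dots<x_d$, to the right of all the
zeros of $P$, and put
\[
X(w)=P(w)\prod_{j=1}^d(1-w/x_j)^{-1}.
\]
This function has degree $d$, so it has $2d-2$ critical points on the sphere.
Rolle's theorem, applied to $X$ and to $1/X$, gives $d-1$ of them between
consecutive zeros and $d-1$ between consecutive poles. Thus all are real, and
$T=X^2$ is a test function. But $L(T)\to L(P^2)$ as $x_1\to\infty$, contrary
to Lemma \ref{test}.
\end{proof}

\begin{theorem}\label{finiteB}
Let $1\le p<\infty$, let $k\not\equiv 0$ be analytic in a neighborhood of
$\conj\D$, and let $F$ be the $A^p$ extremal function for $k$. Then
$F=B\,E^{2/p}$, where $B$ is a finite Blaschke product and $E$ is analytic in
a neighborhood of $\conj\D$ and has no zeros in $\D$.
\end{theorem}

\begin{proof}
By Corollaries \ref{outer} and \ref{nondeg}, it remains to show that $F$ has
finitely many zeros. Suppose they accumulate at $\zeta_0\in\T$. In the
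$w$-plane there is then a sequence of zeros $w_j=x_j+iy_j\to\infty$ such that
$w_j/|w_j|$ has a limit $a$.

\emph{Case 1: $a$ is real.} Say $a=1$, so that $x_j\to+\infty$ and
$y_j/x_j\to0$. Take $P$ from Lemma \ref{negative}. Choose $d$ terms far out in
the sequence, renumbered $w_1,\dots,w_d$, such that $x_{j+1}>8x_j$. Put
\[
T(w)=P(w)^2\prod_{j=1}^d(1-w/w_j)^{-1}(1-w/\conj{w_j})^{-1}.
\]
Then $T\ge0$ on the real line, and $T$ has $4d-2$ critical points on the
sphere. The zeros of $P$ and the intervals between them account for $2d-1$.

On the interval $[x_j/2,2x_j]$, the factor $|w-w_j|^{-2}$ is at least
$x_j^2/(4y_j^2)$ times larger at $x_j$ than at either endpoint. The product of
the remaining factors varies there by a ratio bounded in terms of $d$. So if
the terms are far enough out, $T$ has a local maximum inside each of these $d$
disjoint intervals, and a local minimum between consecutive maxima. This gives
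the other $2d-1$ critical points. Hence $T$ is a test function. As
$x_1\to\infty$ we have $L(T)\to L(P^2)$, contrary to Lemma \ref{test}.

\emph{Case 2: $\Ip a>0$.} Let $s\ge0$ be the order of vanishing of $E$ at
$\zeta_0$. Near $\zeta_0$ we have
\[
\omega\le C|z-\zeta_0|^{2s},\qquad |U|\le C|z-\zeta_0|^{2s+1},
\]
the latter by Lemma \ref{Ubounds}(c). Apply Lemma \ref{positivity} with
$W=\omega$ and the slit function $T=w^{2s+2}$. The first estimate shows that
$M\int_{\{|T|>M\}}\omega\,d\sigma$ is bounded as $M\to\infty$. The second
shows that the integral of $TU\,dz$ over the arc $\D\cap\{|T|=M\}$ is bounded.
By the Cauchy-Green theorem on $\D\cap\{M_0<|T|<M\}$, with $M_0$ large and
fixed, $\int_{\{|T|<M\}}T\omega\,d\sigma$ is bounded too. Therefore the
measure $\tau$ is finite.

Regard $I$ and $v$ as functions of $w$. We have
\[
v=|I|^p\,\frac{|E|^2|w|^{2s+4}}{(2s+2)^2\,|dw/dz|^2},
\]
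and the fraction tends to a constant $c>0$ as $w\to\infty$. Along a
subsequence, $I(|w_j|w)$ converges locally uniformly in the half-plane to an
analytic function $J$ with $J(a)=0$. Then $v(|w_j|w)\to c|J(w)|^p$ locally
uniformly.

Since $\tau$ is finite, the Riesz mass of $v(|w_j|w)$ tends to $0$ on each
compact subset of the sector $0<\arg w<\pi/(s+1)$. So $|J|^p$ is harmonic in
that sector. Hence $J$ is constant, and $J\equiv0$. But the discs of Corollary
\ref{nondeg} centered at our zeros have bounded hyperbolic diameter, so after
division by $|w_j|$ they lie in a fixed compact subset of the half-plane. Thus
$I\to0$ on these discs, which contradicts that corollary.
\end{proof}

\section{The Number of Zeros for Polynomial Kernels}

For distinct points $\zeta_1,\dots,\zeta_n\in\T$, consider
\begin{equation}\label{Theta}
\Theta(z)=\prod_{j=1}^n\frac{-\zeta_jz}{(z-\zeta_j)^2}.
\end{equation}
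On $\T$ this equals $\prod|z-\zeta_j|^{-2}$. It has $4n-2$ critical points:
$n-1$ at each of $0$ and $\infty$, one at each $\zeta_j$, and one on each arc
between consecutive $\zeta_j$. Therefore $\Theta$ and $1/\Theta$ are slit
functions on $\D$.

\begin{theorem}\label{polycount}
Let $2\le p<\infty$ and let $k$ be a polynomial of degree $m$. Then the $A^p$
extremal function for $k$ has at most $m$ zeros in $\D$, counted with
multiplicity.
\end{theorem}

\begin{proof}
Put $n=m+1$. Suppose that $F$ is divisible by a monic polynomial $A$ of degree
$n$ with all its zeros in $\D$. Let $A^*(z)=z^n\conj{A(1/\conj z)}$, and write
\[
T=\frac{AA^*}{z^n}=T_++T_-,\qquad T_\pm=\pm\frac{(A\pm A^*)^2}{4z^n}.
\]
On $\T$, the functions $T_+$ and $T_-$ are the squares of the real and
imaginary parts of $z^{-n/2}A$. Since $A/A^*$ is a Blaschke product of degree
$n$, each of $A\pm A^*$ has $n$ distinct zeros on $\T$. So each $T_\pm$ is a
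positive multiple of a function $1/\Theta$, and is a slit function.

The function $g=F/T$ is in $H^\infty$ and vanishes to order at least $n$ at
the origin. Hence $\phi(g)=0$. Put $W=\omega/|T|^2=|F|^{p-2}|g|^2$. Because
$p\ge2$, the function $W$ is bounded and continuous, and $\log W$ is
subharmonic. Also $T_\pm W$ is bounded. By \eqref{extremal} and Lemma
\ref{positivity},
\[
0=\Rp\int_\D\frac{\omega}{T}\,d\sigma
=\Rp\int_\D T_+W\,d\sigma+\Rp\int_\D T_-W\,d\sigma>0,
\]
a contradiction.
\end{proof}

The bound is attained for $k=z^m$, whose extremal function is a multiple of
$z^m$.

\section{The Number of Atoms}

When all the nodes are simple, the following theorem is the conjectured
formula \eqref{conjecture}.

\begin{theorem}\label{atoms}
Let $0<p<\infty$ and let $F$ solve problem {\rm(N)}. Then $Z$ has at most
$n+\nu-2$ points. Consequently
\[
F(z)=\bigg(\frac{Q(z)}{\prod_{j=1}^\nu(1-\conj{\beta_j}z)^{n_j+1}}\bigg)^{2/p}
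\exp\bigg(-\sum_{\zeta\in Z}\lambda_\zeta\,\frac{\zeta+z}{\zeta-z}\bigg),
\]
where $\lambda_\zeta\ge0$ and $Q$ is a polynomial of degree at most $n+\nu-2$
without zeros in $\D$.
\end{theorem}

For several nodes we do not have an explicit test function. Instead we cut the
disc along trajectories of the equation
\begin{equation}\label{flow}
\frac{dz}{dt}=\conj{U(z)},
\end{equation}
and use a conformal map of one of the pieces. The reason for this choice is
that $U\,dz$ is real along trajectories. Partitions by a field of this kind
were used for a different purpose in \cite{NSV}. In this section a \emph{pole}
without further qualification means a pole of $R$.

\begin{lemma}\label{trajectories}
In problem {\rm(N)}, the trajectories of \eqref{flow} have the following
properties.
\begin{enumerate}
\item[(a)] Every arc of $\T\setminus Z$ contains a point from which a
trajectory issues, perpendicular to $\T$, and runs to a pole.
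\item[(b)] Let $\beta$ be a pole of order $\kappa\ge2$. Use polar coordinates
$(r,\theta)$ about $\beta$, with the plane rotated so that
$U=-c\,(re^{i\theta})^{-\kappa}(1+O(r))$ and $c>0$. Along a trajectory running
to $\beta$, the angle $\theta$ tends to a multiple of $2\pi/(\kappa-1)$, and
eventually $dr/dt<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem \ref{finiteZ} and Corollary \ref{outer}, the function
$f=F^{p/2}$ is analytic and nonzero near each point of $\T\setminus Z$. Let
$G$ be a primitive of $f$ near such a point. Then
\[
U(z)=f(z)\big(\,\conj{G(z)}-\conj{G(1/\conj z)}\,\big),
\]
since the difference of the two sides is analytic and tends to $0$ on an arc
of $\T$. Now $z-1/\conj z=-(1-|z|^2)/\conj z$. So $\conj U/(1-|z|^2)$ extends
smoothly across the arc, where it equals $-|f|^2z$. Thus one trajectory issues
perpendicularly from each point of the arc, and together these trajectories
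cover a nonempty open set.

It is therefore enough to show that the trajectory through almost every point
runs to a pole. Let $Y$ be the set of points whose trajectories exist for all
$t>0$. The time-one map sends $Y$ injectively into itself. Its Jacobian
exceeds $1$, because the field $\conj U$ has divergence $2\omega>0$. Since $Y$
has finite area, it has area zero. By Lemma \ref{Ubounds}(a), no trajectory
approaches $\T$ in finite time. So a trajectory starting outside $Y$ tends to
a pole.

(b) With the new time $d\varsigma=c\,r^{-\kappa-1}dt$, equation \eqref{flow}
becomes
\[
\frac{d\log r}{d\varsigma}=-\cos(\kappa-1)\theta+O(r),\qquad
\frac{d\theta}{d\varsigma}=-\sin(\kappa-1)\theta+O(r).
\]
Since $r\to0$, the first equation shows that $\varsigma\to\infty$. By the
second, a value of $\theta$ at which the sine is nonzero can eventually be
crossed in only one direction. Hence $\theta$ is bounded and converges, and
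the sine vanishes at the limit. The cosine there must be $1$, since otherwise
$r$ would eventually increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atoms}]
Let $N$ be the number of points of $Z$. By Corollary \ref{outer}, we need only
show that $N\le n+\nu-2$.

Suppose first that $\nu=1$ and $N\ge n$. Compose a function of the form
\eqref{Theta} with an automorphism of $\D$ taking $\beta_1$ to $0$, choosing
the $\zeta_j$ so that the composition $T$ has its poles in $Z$. Then $T$ is a
test function with a zero of order $n$ at $\beta_1$. So $L(T)=0$, contrary to
Lemma \ref{test}.

Now let $\nu\ge2$. We may assume that $N\ge2$. From each of the $N$ arcs of
$\T\setminus Z$ draw one trajectory as in Lemma \ref{trajectories}(a), and
call it a \emph{leg}. The legs are disjoint except for their ends at the
poles. Let $b\le\nu$ be the number of poles at which legs end. The initial
points of the legs divide $\T$ into $N$ arcs, which we call \emph{sides}. Each
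side has exactly one point of $Z$ in its interior.

The legs and sides form a connected plane graph with $N+b$ vertices and $2N$
edges. By Euler's formula it has $N-b+1$ faces in $\D$. Each side borders
exactly one of these faces, and each face has at least one side, because the
legs form no cycle. Call a face \emph{simple} if it has only one side, and let
$s$ be the number of simple faces. Then $N\ge s+2(N-b+1-s)$, that is,
\begin{equation}\label{euler}
N\le 2b-2+s .
\end{equation}

A simple face $\Omega$ is a Jordan domain bounded by its side and by two legs
with a common end $\beta$. Put
$\Gamma_\epsilon=\Omega\cap\{|z-\beta|=\epsilon\}$. If $\beta$ has order
$\kappa\ge2$, then by Lemma \ref{trajectories}(b) the set $\Gamma_\epsilon$ is
a single arc for small $\epsilon$, and its angular measure tends to a multiple
of $2\pi/(\kappa-1)$. Call $\Omega$ \emph{wide} if $\kappa\ge2$ and this limit
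is not zero. At most $\kappa-1$ wide faces meet at $\beta$, so there are at
most $n-\nu$ wide faces in all.

We claim that every other simple face contains a pole. No leg ends at such a
pole, so the claim gives $s\le(n-\nu)+(\nu-b)$. Then \eqref{euler} yields
$N\le n+b-2\le n+\nu-2$, as required.

To prove the claim, suppose that $\Omega$ is simple, is not wide, and contains
no pole. We first show that
\begin{equation}\label{flux}
\int_{\Gamma_\epsilon}|U|\,|dz|\le C\qquad\text{as }\epsilon\to0 .
\end{equation}
This is clear if $\kappa=1$. If $\kappa\ge2$, apply the Cauchy-Green theorem
to $U$ on $\Omega\cap\{|z-\beta|>\epsilon\}$. Since $U\,dz$ is real on the
legs and zero on the side,
\[
\Big|\Ip\int_{\Gamma_\epsilon}U\,dz\Big|\le2\pi\int_\Omega\omega\,d\sigma .
\]
As $\Omega$ is not wide, Lemma \ref{trajectories}(b) gives
$U\,dz=-ic\,\epsilon^{1-\kappa}(1+o(1))\,d\theta$ uniformly on
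$\Gamma_\epsilon$. This proves \eqref{flux}.

Let $\zeta$ be the point of $Z$ on the side of $\Omega$. Let $X$ map $\Omega$
conformally onto the upper half-plane, with $X(\beta)=0$ and
$X(\zeta)=\infty$, and put $T=X^2$. Then $T$ is a slit function on $\Omega$.
It is continuous on $\conj\Omega\setminus\{\zeta\}$ by Carath\'eodory's
theorem, and by reflection it has a double pole at $\zeta$.

Apply the Cauchy-Green theorem to $TU$ on
\[
\{z\in\Omega:\ |z-\beta|>\epsilon,\ |T(z)|<M\},
\]
and take real parts. Here $M$ is large, and $\epsilon$ is chosen by Sard's
theorem so that the circle $|z-\beta|=\epsilon$ is transverse to the legs. The
side contributes nothing, since $U=0$ there. The legs contribute nothing,
since $TU\,dz$ is real on them. The contribution of $\Gamma_\epsilon$ tends to
$0$ with $\epsilon$, by \eqref{flux} and because $T(\beta)=0$. The
contribution of the arc $|T|=M$ tends to $0$ as $M\to\infty$, as in the proof
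of Lemma \ref{test}. Hence
\[
\lim_{M\to\infty}\Rp\int_{\Omega\cap\{|T|<M\}}T\omega\,d\sigma=0 .
\]
But $M\int_{\Omega\cap\{|T|>M\}}\omega\,d\sigma\to0$ by \eqref{smallmass}, so
this contradicts Lemma \ref{positivity}. The claim follows.
\end{proof}

To see that the bound is sharp for $\nu=1$, let $n\ge2$ and prescribe
$F=1+cz^{n-1}+O(z^n)$ with $|c|>2/p$. A solution exists by normal families. It
is unique, by the Cauchy-Schwarz inequality applied to the geometric mean of
two solutions. So $F$ is invariant under rotation by $2\pi/(n-1)$. If it had
no atoms, then $F^{p/2}$ would be the polynomial $1+\frac p2cz^{n-1}$, which
vanishes in $\D$. Hence $F$ has exactly $n-1$ atoms.

\section{Proofs of the Lemmas}\label{lemmas}

The first proof is a local version of Ryabykh's idea \cite{Ry} of measuring
the mass of $|F|^p$ near the circle by means of the extremal property.

\begin{proof}[{\bf Proof of Lemma \ref{bounded}}]
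Let $\zeta\in\T$ and let $\delta>0$ be small. The coordinate
$u=i(\zeta-z)/(\zeta+z)$ maps $\D$ onto the upper half-plane. The function
$u+\delta^2/u$ maps the part of the half-plane where $|u|>\delta$ conformally
onto the whole half-plane. Its inverse, read in the variable $z$, is a
univalent map $\psi:\D\to\D$ whose range omits $D(\zeta,\delta)$. Also
$\psi(z)=z+O(\delta^2)$ on compact sets, uniformly in $\zeta$. Put
$G=(F\circ\psi)(\psi')^{2/p}$. Then $G=F+O(\delta^2)$ on compact sets, and
\[
\|G\|_{A^p}^p=\int_{\psi(\D)}\omega\,d\sigma\le
\|F\|_{A^p}^p-\int_{\D\cap D(\zeta,\delta)}\omega\,d\sigma .
\]

In (L), $\|G\|_{A^p}\ge|\phi(G)|\ge1-C\delta^2$. In (N), let $P$ be the
polynomial of degree less than $n$ that agrees with $\log(G/F)$ to order $n_j$
at each $\beta_j$, where the logarithm is the branch near $0$. Then
$P=O(\delta^2)$ on $\D$ and $Ge^{-P}$ is a competitor. Thus in both problems
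$\|G\|_{A^p}\ge(1-C\delta^2)\|F\|_{A^p}$, and so
\[
\int_{\D\cap D(\zeta,\delta)}\omega\,d\sigma\le C\delta^2 .
\]
For $z$ near $\T$ take $\zeta=z/|z|$ and $\delta=2(1-|z|)$. The sub-mean value
inequality on $D(z,1-|z|)$ gives $\omega(z)\le C$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{Ubounds}}]
We use a standard modification of the Cauchy kernel. If \eqref{extremal} holds
for $h(\xi)=(g(\xi)-g(z))/(z-\xi)$, then
\begin{equation}\label{modified}
g(z)U(z)=\int_\D\frac{g(\xi)\,\omega(\xi)}{z-\xi}\,d\sigma(\xi)
-L\Big(\frac{g}{z-\cdot}\Big).
\end{equation}
Take $g=e_z$, where $e_z(\xi)=(1-|z|^2)^3(1-\conj z\xi)^{-3}$, and substitute
$\xi=\varphi_z(u)=(z-u)/(1-\conj zu)$. For $|z|\ge r_1$ this gives
\[
|U(z)|\le(1-|z|^2)\int_\D\frac{\omega(\varphi_z(u))}{|u|}\,d\sigma(u)
+C(1-|z|)^3 ,
\]
which proves (a).

If $z\to\zeta\in Z$ nontangentially, then so does $\varphi_z(u)$ for each
fixed $u$. By dominated convergence, $U(z)=o(1-|z|)$ in each region
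$|z-\zeta|\le K(1-|z|)$. Outside this region (a) gives
$|U(z)|\le C|z-\zeta|/K$. This proves (b).

For (c), we first note that in (L) the identity \eqref{extremal} holds
whenever $E^2Ih\in H^\infty$. Let $u_j$ be the outer function with modulus
$\min(1,j|E|^2)$ on $\T$ and $u_j(0)>0$. Then $Fu_jh\in H^\infty$,
$|u_j|\le1$, and $u_j\to1$ locally uniformly. Since
$|h|\omega=|E^2Ih|\,|I|^{p-1}$ is bounded, we may apply \eqref{extremal} to
$u_jh$ and pass to the limit.

If $I(z)\ne0$, we can therefore take $g=e_z/(E^2I)$ in \eqref{modified}. Since
$|g|\omega\le|e_z|$, the computation above gives
$|U(z)/(E^2I)(z)|\le C(1-|z|)$. At the zeros of $I$, (c) follows by
continuity.
\end{proof}

In the last proof, a subharmonic function is integrated against the Laplacian
of a nonnegative function that vanishes to second order on the boundary. This
device comes from the theory of contractive divisors \cite{He,DKSS}.

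\begin{proof}[{\bf Proof of Lemma \ref{positivity}}]
Over $\mathbb{C}\setminus[0,\infty)$ the map $T$ is proper and has no critical
points, so it is a finite covering. The base is simply connected. Hence each
component of its preimage is mapped conformally by $\log T=s+it$ onto the
strip $0<t<2\pi$. There is at least one component, and together they fill
$\Omega$ up to a set of area zero. Riesz measures are conformally invariant,
so it is enough to work on one component, in the coordinates $(s,t)$. There
\[
v\,ds\,dt=\pi\,|T|\,W\,d\sigma .
\]
In particular, $v$ is integrable on every half-strip $s<s_0$.

Since $\log v$ is subharmonic, so is $v$, and $\tau\ge0$. Suppose that
$\tau=0$. Then $v$ is harmonic and not identically zero, so it is positive.
From $0\le\Delta\log v=-|\nabla v|^2/v^2$ we see that $v$ is constant. This
contradicts its integrability.

Let $\eta(s)\ge0$ be smooth with compact support. Let $\chi_\epsilon(t)$ be a
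smooth cutoff with values in $[0,1]$, equal to $0$ within $\epsilon$ of the
edges of the strip and to $1$ beyond $2\epsilon$ from them, with
$|\chi_\epsilon'|\le C/\epsilon$ and $|\chi_\epsilon''|\le C/\epsilon^2$.
Because $1-\cos t$ vanishes to second order at the edges, the second
derivative of $\chi_\epsilon(t)(1-\cos t)$ is bounded independently of
$\epsilon$. Apply the distribution $\Delta v$ to
$\eta(s)\chi_\epsilon(t)(1-\cos t)$ and let $\epsilon\to0$. Fatou's lemma and
dominated convergence give
\[
\int\eta\,d\tau\le\iint v\,\big[\eta(s)\cos t+\eta''(s)(1-\cos t)\big]
\,ds\,dt .
\]

Choose $\eta$ equal to $1$ on $[-K,\log M]$ and to $0$ outside
$[-K-1,\log M+1]$, with $\eta$ and $\eta''$ bounded by an absolute constant.
On the right side, the part where $s<-K$ tends to $0$ as $K\to\infty$. The
part where $-K<s<\log M$ tends to $\pi\Rp\int_{\{|T|<M\}}TW\,d\sigma$. The
remaining part is at most $CM\int_{\{|T|>M\}}W\,d\sigma$. This proves the
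inequality. The last assertion of the lemma follows because $\tau\ne0$.
\end{proof}

\end{document}
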